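\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lm}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\res}{\operatorname{res}}

\title{Definable types in $P$-minimal structures\\ and a $p$-adic Marker--Steinhorn Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

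\begin{document}
\maketitle

\begin{abstract}
We decide whether the Marker--Steinhorn Theorem holds for $P$-minimal structures. It does whenever there are definable Skolem functions. In particular, for such a structure on a finite extension $K$ of $\Q_p$, all types over $K$ are definable, and the Hausdorff limits of a definable family again form a definable family. In general it does not: every such field $K$ has a $P$-minimal expansion, by one ternary relation, over which some $2$-type is not definable.
\end{abstract}

\section{Introduction}

Much of the theory of limits in $o$-minimal geometry rests on the Marker--Steinhorn Theorem \cite{MS,AG}. It says that if $M\preceq N$ are $o$-minimal and every $1$-type over $M$ realized in $N$ is definable, then so is every $n$-type over $M$ realized in $N$. Over the real field the hypothesis is automatic, and one deduces that Hausdorff limits of definable families are definable (see van den Dries \cite{vdD}).

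It is natural to look for the same theorem among the $P$-minimal structures of Haskell and Macpherson \cite{HM}. The notions involved carry over as follows.

\begin{definition}
Let $M\preceq N$. The \emph{trace} of a set $X\subseteq N^n$ is $X\cap M^n$. The type of a tuple $a$ from $N$ over $M$ is \emph{definable} if, for every formula $\phi(x,y)$, the trace of $\phi(N,a)$ is definable in $M$.
\end{definition}

\begin{definition}
Let $M\preceq N$ be expansions of valued fields. An element $b\in N$ is \emph{bounded} if $\abs b\leq\abs c$ for some $c\in M$, and \emph{infinitesimal} if $\abs b<\abs c$ for all $c\in M^\times$. We call $N$ \emph{tame} over $M$ if every bounded $b$ differs by an infinitesimal from an element of $M$. That element is the \emph{standard part} $\st(b)$.
\end{definition}

If the underlying field of $M$ is a finite extension of $\Q_p$, then every elementary extension is tame, by local compactness. The problem is therefore the following.

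\begin{question}
Let $M$ be $P$-minimal and let $N\succeq M$ be tame. Is every type over $M$ realized in $N$ definable? In particular, is every type over a $P$-minimal expansion of $\Q_p$ definable?
\end{question}

Delon \cite{Del} proved that all types over the pure field $\Q_p$ are definable. Tame pairs of $p$-adically closed fields, and the uniformity of the definitions, were treated by Cubides Kovacsics and Ye \cite{CY}; see also \cite{AGJ}. Walsberg \cite[Theorems 8.3 and 9.1]{Wal} proved the definability of types and of Hausdorff limits for the subanalytic structure on $\Q_p$. For pairs of algebraically closed valued fields the Marker--Steinhorn Theorem fails \cite{CD16}. To our knowledge, the question has remained open for general $P$-minimal structures, with or without Skolem functions. We answer it in both cases.

\subsection{Limits in the $p$-adic context}

A related argument appears in the work of Kuijpers and Leenknegt on differentiation \cite[Section 2]{KL}. The limit values of a definable difference quotient lie in the closure of its graph. Taking closures does not raise dimension, and they use the resulting dimension count to reduce to finitely many limit values, which can then be treated one by one.

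We consider limits of a family of functions $f_b$ as the parameter $b\in M^e$ degenerates. A direct count fails, because the parameter adds $e$ to the dimension. However, if $f_b$ is evaluated at $k$ points simultaneously, the parameter still adds only $e$. Letting $k$ grow, one finds that any limit of the $f_b$ is pieced together from finitely many definable functions. With Skolem functions, this can be applied to the centers of cells, and the theorem follows.

Without Skolem functions, a definable family of balls need not have definable centers, and the argument does not control it. Our counterexample exploits this. We construct a function $g$ and name only the differences $g(x)-g(a)$, for $\abs x\leq\abs a$, up to an error $\abs x^{-1}$. An infinitely large base point $a$ recovers $g(x)$ up to this error for all standard $x$. Inside the structure, however, the constant of integration cannot be fixed.

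\subsection{Basic definitions and facts}

A \emph{$p$-adic field} is a finite extension of $\Q_p$, and a field is \emph{$p$-adically closed} if it is elementarily equivalent to one. An expansion $M$ of such a field is \emph{$P$-minimal} if, in all structures elementarily equivalent to $M$, the definable subsets of the line are \emph{semialgebraic}, that is, definable in the ring language. Parameters are always allowed. We say that $M$ has \emph{definable Skolem functions} if every definable family of nonempty subsets of $M$ admits a definable choice function. This depends only on the theory of $M$. The semialgebraic and subanalytic structures are examples \cite{DvdD,DHM}.

We write $\cO_M$ for the valuation ring and $\ord\colon M^\times\to\Gamma_M$ for the valuation, with $\abs{\cdot}$ as its multiplicative form. The group $P_l$ of nonzero $l$-th powers is open and of finite index. Number its cosets $1,2,\dots$, and define $\theta_l\colon M\to\Gamma_M^2$ by
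\[
\theta_l(0)=(0,0),\qquad \theta_l(u)=(\ord u,\ \text{the number of the coset }uP_l)\quad(u\neq0).
\]
Fibers of a set $W$ are denoted by $W_x$. The dimension of a nonempty definable set is the largest $d$ such that one of its coordinate projections to $M^d$ has interior.

We use three known results.

\begin{fact}\label{fact:dim}
Let $M$ be $P$-minimal and let $W\subseteq M^{m+n}$ be definable.
\begin{enumerate}
\item[(a)] The sets $A_d=\{x\in M^m\mid\dim W_x=d\}$ are definable, and $\dim W=\max_d(\dim A_d+d)$. Definable maps do not raise dimension \cite{HM,CDL}.
\item[(b)] The closure of $W$ has the same dimension as $W$ \cite{CDL}.
\item[(c)] If all fibers $W_x$ are finite, then $W$ is a finite union of graphs of definable functions (\cite[Lemma 5.3]{HM} and \cite[Lemma 7.1]{Den84}; see \cite[Section 2]{KL}).
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:CD}
Let $M$ be $P$-minimal.
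\begin{enumerate}
\item[(a)] The definable subsets of $\Gamma_M^m$ are the Presburger sets \cite{Clu}.
\item[(b)] Every definable subset of $M\times\Gamma_M^m$ is definable in the pure valued field \cite{CD22}.
\item[(c)] A definable nested family of nonempty closed bounded subsets of $M$ has nonempty intersection \cite{CD22}.
\end{enumerate}
\end{fact}

\begin{fact}\label{fact:pCF}
Let $M$ be a $p$-adically closed field.
\begin{enumerate}
\item[(a)] $M$ eliminates quantifiers in the ring language with the predicates $P_l$ and finitely many algebraic constants. Its relatively algebraically closed subfields are elementary subfields \cite{PR}.
\item[(b)] If $X\subseteq M\times\Gamma_M^m$ is definable in the valued field, there are $l$ and $c_1,\dots,c_r\in M$ such that the fiber $X_t\subseteq\Gamma_M^m$ depends only on $(\theta_l(t-c_i))_{i\leq r}$.
\end{enumerate}
\end{fact}

Part (b) is obtained by eliminating the field quantifiers (see \cite{Fle}) and applying Denef's cell decomposition \cite{Den86} to the polynomials in $t$ that remain.

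\subsection{Main results}

The first result needs no Skolem functions. For $X\subseteq N^n$, let $\st(X)$ be the set of standard parts of the bounded points of $X$.

\begin{theorem}\label{thm:envelope}
Let $M$ be $P$-minimal and let $N\succeq M$ be tame. If $X\subseteq N^n$ is definable in $N$, then $\st(X)$ is contained in a set of dimension at most $\dim X$ that is definable in $M$.
\end{theorem}

The inequality $\dim\st(X)\leq\dim X$ is due to Yao for the field $\Q_p$, and to Walsberg in greater generality (see \cite{Wal}). What matters for us is that the enclosing set is definable in $M$ itself.

\begin{theorem}[$p$-adic Marker--Steinhorn Theorem]\label{thm:MS}
Let $M$ be $P$-minimal with definable Skolem functions, and let $N\succeq M$. The following are equivalent:
\begin{enumerate}
\item[(a)] $N$ is tame over $M$,
\item[(b)] every type over $M$ realized in $N$ is definable,
\item[(c)] every $1$-type over $M$ realized in $N$ is definable.
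\end{enumerate}
Moreover, for each formula $\phi(x,y)$ there is a formula $\psi(x,z)$, depending only on $\phi$ and the theory of $M$, such that in any tame pair the trace of each set $\phi(N,a)$ has the form $\psi(M,c)$ with $c$ in $M$.
\end{theorem}

\begin{corollary}\label{cor:hausdorff}
Let $K$ be a $p$-adic field, equipped with a $P$-minimal structure with definable Skolem functions. Then every type over $K$ is definable. The Hausdorff limits of a definable family of nonempty closed subsets of $\cO_K^n$ form a definable family.
\end{corollary}

The hypothesis on Skolem functions cannot be removed, even over $\Q_p$.

\begin{theorem}\label{thm:counter}
For every $p$-adic field $K$ there is a set $R\subseteq K^3$ such that $(K,+,\cdot,R)$ is $P$-minimal and has the following properties:
\begin{enumerate}
\item[(a)] every $1$-type over $K$ is definable, but some $2$-type over $K$ is not,
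\item[(b)] some definable family of compact semialgebraic subsets of $\cO_K^2$ has a Hausdorff limit that is not definable.
\end{enumerate}
\end{theorem}

The device of naming a tube around a graph, rather than the graph, is due to Cubides Kovacsics and Nguyen \cite{CN}, who used it in a nonstandard subanalytic structure. We work on the $p$-adic field itself, and our function is not subanalytic, so most of the work lies in proving $P$-minimality. Series whose exponents have unbounded denominators are a classical source of examples in valuation theory \cite{MLS}, and the minimal degree argument in Proposition \ref{prop:key} is modelled on Kaplansky's \cite{Kap}.

Sections \ref{sec:prelim} and \ref{sec:skolem} contain the positive results. The counterexample is constructed in Section \ref{sec:function}, and Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}.

\section{Proofs of the main results}

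\subsection{Preliminary lemmas on standard parts}\label{sec:prelim}

In this section $M$ is $P$-minimal and $N\succeq M$ is tame. For an arbitrary nonempty set $S\subseteq M^n$, let $\delta(S)$ be the least dimension of a definable subset of $M^n$ containing $S$.

\begin{lemma}\label{lem:product}
For nonempty $S$ and $S'$, we have $\delta(S\times S')\geq\delta(S)+\delta(S')$.
\end{lemma}
\begin{proof}
Let $W\supseteq S\times S'$ be definable. The definable set $\{x\mid\dim W_x\geq\delta(S')\}$ contains $S$, so it has dimension at least $\delta(S)$. Now apply Fact \ref{fact:dim}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
We may assume $\st(X)\neq\emptyset$. Put $d=\dim X$, and write $X=X_a$ with $a\in N^e$, where the family $(X_b)$ is definable without parameters. After discarding some parameters $b$, all its members have dimension at most $d$. For $k\geq1$, the definable set
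\[
Z_k=\{(x_1,\dots,x_k)\mid(\exists b)\ x_1,\dots,x_k\in X_b\}
\]
has dimension at most $e+kd$.

A ball with center in $\st(X)^k$ and radius in $\abs{M^\times}$ meets $Z_k(N)$. Since $M\preceq N$, it also meets $Z_k(M)$. Hence $\st(X)^k$ lies in the closure of $Z_k(M)$. Fact \ref{fact:dim}(b) and Lemma \ref{lem:product} give
\[
k\,\delta(\st(X))\leq e+kd.
\]
Taking $k>e$ yields $\delta(\st(X))\leq d$.
\end{proof}

\begin{corollary}\label{cor:branches}
Let $f\colon N^n\to N$ be definable in $N$. There are functions $h_1,\dots,h_s\colon M^n\to M$, definable in $M$, such that
\[
\st f(x)\in\{h_1(x),\dots,h_s(x)\}
\]
for all $x\in M^n$ at which $f$ is bounded.
\end{corollary}
\begin{proof}
We prove this for $x$ in a definable set $A\subseteq M^n$, by induction on $\dim A$. The empty set is trivial. The graph of $f$ over $A(N)$ has dimension $\dim A$. By Theorem \ref{thm:envelope}, the points $(x,\st f(x))$ in question lie in a definable set $W\subseteq A\times M$ with $\dim W\leq\dim A$. The set $A'$ of points with infinite fiber $W_x$ has smaller dimension than $A$. Use Fact \ref{fact:dim}(c) over $A\setminus A'$ and the induction hypothesis over $A'$, and extend all functions by zero.
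\end{proof}

\subsection{Proofs of the main results (with Skolem functions)}\label{sec:skolem}

\begin{proof}[Proof of Theorem \ref{thm:MS}]
Assume (a). We show by induction on $n$, for all $m$ at once, that every definable $X\subseteq N^n\times\Gamma_N^m$ has a definable trace on $M^n\times\Gamma_M^m$. This gives (b).

Let $n=0$. If $b\in N$ is bounded and not infinitesimal, then $\ord b=\ord\st(b)$. So $\Gamma_M$ is convex in $\Gamma_N$. By Fact \ref{fact:CD}(a), $X$ is a Boolean combination of congruences with integer constants and inequalities $\sum a_i\gamma_i\geq\beta$, with $a_i\in\Z$ and $\beta\in\Gamma_N$. If $\beta\notin\Gamma_M$, such an inequality has constant truth value on $\Gamma_M^m$. So the trace is definable.

Now let $X\subseteq N^n\times N\times\Gamma_N^m$, with coordinates $(x,t,\gamma)$. Facts \ref{fact:CD}(b) and \ref{fact:pCF}(b) apply to each fiber $X_x$, in every elementary extension of $N$. By compactness, the same $l$ and $r$ work for all $x$. Skolem functions then provide definable maps $c_1,\dots,c_r\colon N^n\to N$ such that, for fixed $x$,
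\begin{equation}\label{eq:centers}
X_{x,t}\text{ depends only on }\bigl(\theta_l(t-c_i(x))\bigr)_{i\leq r}.
\end{equation}
Let $h_1,\dots,h_s$ list the zero function and the functions given by Corollary \ref{cor:branches} for $c_1,\dots,c_r$. The map $\tau(x,t)=(\theta_l(t-h_j(x)))_{j\leq s}$ is definable in $M$, and we also interpret it in $N$.

We claim that if $x\in M^n$, $t\in M$, $t'\in N$ and $\tau(x,t)=\tau(x,t')$, then $X_{x,t}=X_{x,t'}$. If $t=h_j(x)$ for some $j$, then $t'=t$. Otherwise all the values $\ord(t'-h_j(x))=\ord(t-h_j(x))$ lie in $\Gamma_M$, and in particular $t'$ is bounded. Fix $i$, and let $u$ be $t$ or $t'$. Note that $\theta_l$ is unchanged under multiplication by $1+\epsilon$ with $\epsilon$ infinitesimal. If $c_i(x)$ is unbounded, it follows that $\theta_l(u-c_i(x))=\theta_l(-c_i(x))$. If $c_i(x)$ is bounded, with standard part $h_j(x)$, it follows that $\theta_l(u-c_i(x))=\theta_l(u-h_j(x))$. In both cases $t$ and $t'$ give the same value, and \eqref{eq:centers} proves the claim.

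Put $Y=\{(x,\tau(x,t'),\gamma)\mid(x,t',\gamma)\in X\}$, a definable subset of $N^n\times\Gamma_N^{2s+m}$. By the claim, a point $(x,t,\gamma)$ over $M$ lies in $X$ if and only if $(x,\tau(x,t),\gamma)$ lies in the trace of $Y$. That trace is definable by induction. This proves (b), and (b) trivially implies (c).

Assume (c), and let $b\in N$ be bounded. The sets
\[
B_\gamma=\{x\in M\mid\ord(x-b)\geq\gamma\},\qquad\gamma\in\Gamma_M,
\]
form a nested family that is definable in $M$. Each is a ball or empty, and some $B_\gamma$ contains $0$. If $B_\gamma$ is nonempty, so is $B_{\gamma+1}$, because $M$ and $N$ have the same residue field. A nonempty Presburger set that is bounded above has a maximum, so all $B_\gamma$ are nonempty. By Fact \ref{fact:CD}(c) they have a common point, which is a standard part of $b$. This proves (a).

For the last assertion we use the usual compactness argument (compare \cite{vdD,CY}). The tame elementary pairs of models of the theory of $M$ form an elementary class, in the language with a predicate for the smaller model. In each such pair, each trace of an instance of $\phi$ is definable. By compactness, finitely many formulas $\psi_i(x,z_i)$ suffice for all of them, and these can be coded into one.
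\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hausdorff}]
All elementary extensions of $K$ are tame, so all types over $K$ are definable. Let $(X_b)$ be the family, and let $X$ be the Hausdorff limit of a sequence $X_{b_i}$. Thus a ball meets $X$ if and only if it meets $X_{b_i}$ for all large $i$, and otherwise it misses $X_{b_i}$ for all large $i$. Let $a$ be the class of $(b_i)$ in a nonprincipal ultrapower. Then
\[
\{(x,u)\in K^n\times K^\times\mid(\exists x'\in X)\ \abs{x-x'}\leq\abs u\}
\]
is the trace of the set defined by the same condition with $X_a$ in place of $X$. It is therefore defined by $\psi(x,u,c)$ for some $c$, where $\psi$ depends only on the family. Since $X$ is closed, it equals $Y_c=\{x\mid(\forall u\neq0)\,\psi(x,u,c)\}$.

Conversely, $Y_c$ is a Hausdorff limit if and only if it is closed and, for each radius, some $X_b$ meets the same balls of that radius as $Y_c$. This is a definable condition on $c$.
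\end{proof}

\subsection{A function with accumulating exponents}\label{sec:function}

From now on $K$ is a $p$-adic field with uniformizer $\pi$ and residue field of size $q$. Let $\nu$ be the number of roots of unity in $K$. Then $1$ is the only root of unity in $P_\nu$. Put
\[
D=\{x\in P_\nu\mid\abs x\geq1\}.
\]
Let $\ell_1<\ell_2<\cdots$ be the primes greater than $q$. Choose a sequence $(\pi_m)_{m\geq1}$ in the set $\{\pi(1+p)^n\mid n\in\N\}$ that takes each of these values infinitely often.

Raising to the power $\ell_m$ is a bijection of $\cO_K^\times$. So for $x\in K^\times$ there is a unique $r_m(x)\in K$ such that $r_m(x)^{\ell_m}=\pi_m^e\,x$ for some $0\leq e<\ell_m$. The function $r_m$ is continuous and semialgebraic, and
\begin{equation}\label{eq:size}
\abs\pi\,\abs x^{1/\ell_m}\leq\abs{r_m(x)}\leq\abs x^{1/\ell_m}.
\end{equation}
For $k\geq0$ and $\abs x\geq1$, put
\[
b_{k,m}=\pi^m\binom{1/\ell_m}{k},\qquad
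g_k(x)=\sum_{m\geq1}b_{k,m}\,r_m(x),\qquad
s_{k,m}(x)=\sum_{1\leq i<m}b_{k,i}\,r_i(x).
\]
The binomial coefficients lie in $\Z_p$, so the series converge locally uniformly and the $g_k$ are continuous. We write $g=g_0$. The other $g_k$ are its normalized derivatives.

\begin{lemma}\label{lem:estimates}
For $\abs x\geq1$, $\abs\epsilon<1$, $k\geq0$ and $m,J\geq1$, we have
\begin{gather}
\abs{g_k(x)-s_{k,m}(x)}\leq\abs{r_m(x)},\label{eq:A}\\
\Bigl\lvert g_k(x(1+\epsilon))-(1+\epsilon)^k\sum_{0\leq j<J}\binom{k+j}{k}g_{k+j}(x)\,\epsilon^j\Bigr\rvert\leq\abs\epsilon^J\abs x.\label{eq:B}
\end{gather}
\end{lemma}
\begin{proof}
For $i\geq m$, \eqref{eq:size} gives $\abs{b_{k,i}r_i(x)}\leq\abs\pi\abs x^{1/\ell_m}\leq\abs{r_m(x)}$. This proves \eqref{eq:A}. Taking $m=1$ shows that $\abs{g_k(x)}\leq\abs x^{1/2}$.

With $\alpha=1/\ell_m$, we have $r_m(x(1+\epsilon))=r_m(x)(1+\epsilon)^\alpha$ and
\[
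\binom\alpha k(1+\epsilon)^\alpha=(1+\epsilon)^k\sum_{j\geq0}\binom{k+j}{k}\binom{\alpha}{k+j}\epsilon^j.
\]
Multiply by $\pi^mr_m(x)$, sum over $m$, and estimate the terms with $j\geq J$ to get \eqref{eq:B}.
\end{proof}

Fix a $(2^{\aleph_0})^+$-saturated elementary extension $K^*$ of $(K,+,\cdot,(g_k)_k)$, and an algebraic closure $\Omega$ of $K^*$. For a subfield $F$ of $\Omega$, let $\tilde F$ be its algebraic closure in $\Omega$. Let $D^\infty$ be the set of unbounded elements of $D(K^*)$.

Two unbounded elements $x,x'\in K^*$ have the same \emph{scale} if $\abs x\leq\abs{x'}^n$ and $\abs{x'}\leq\abs x^n$ for some $n$. The scales are linearly ordered by size. The \emph{valuation of the scale} of $x$ is the coarsening $w$ of $\ord$ with valuation ring and maximal ideal
\[
\{b\mid\abs b^n\leq\abs x\text{ for all }n\},\qquad
\mm_w=\{\epsilon\mid\abs\epsilon^n\leq\abs x^{-1}\text{ for some }n\}.
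\]
It is henselian and trivial on $K$. In particular it has residue characteristic zero, it extends uniquely to $\Omega$, and $1+\mm_w\subseteq P_l$ for all $l$. We have $w(x)<0$. A larger scale has a smaller maximal ideal, and $x$ is a unit for its valuation. We write $\res$ for the residue map of $w$. For $a,b\in\Omega^\times$, we write $a\approx_wb$ if $w(a/b-1)>0$.

\begin{definition}
A subfield of $K^*$ is \emph{full} if it contains $K$ and is relatively algebraically closed in $K^*$. Let $\langle A\rangle$ be the smallest full subfield containing $A$.

An extension $F\subseteq E$ is \emph{$w$-immediate} if every $x\in E^\times$ satisfies $x\approx_wc$ for some $c\in F^\times$. It is \emph{$w$-Abhyankar} if $E$ is algebraic over $F(T_1\cup T_2)$ for some $T_1,T_2\subseteq E$, where the values of $T_1$ are $\Q$-linearly independent over $wF$, and $T_2$ consists of units whose residues are algebraically independent over $\res F$.
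\end{definition}

\begin{lemma}\label{lem:full}
Let $F$ be full, and let $w$ be the valuation of a scale.
\begin{enumerate}
\item[(a)] If $x\in K^*$ and $x\approx_wc$ for some $c\in\tilde F$, then $x\approx_wc_0$ for some $c_0\in F$.
\item[(b)] If a subfield $E$ of $K^*$ is $w$-immediate over $F$, then so is $\langle E\rangle$.
\item[(c)] For $a\in K^*$, the field $\langle F,a\rangle$ is $w$-immediate or $w$-Abhyankar over $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Every conjugate $c'$ of $c$ over $K^*$ satisfies $w(x-c')>w(x)$. As the residue characteristic is zero, so does the mean of these conjugates. The mean lies in $K^*\cap\tilde F=F$.

(b) The fields $E$ and $F$ have the same value group and residue field. Hence so do $\tilde E$ and $\tilde F$, and we can apply (a).

(c) Suppose that some nonzero $x\in\langle F,a\rangle$ is not $\approx_w$ to any element of $F$. The group $wF$ is divisible, being a quotient of $\Gamma_F/\Z$. If $w(x)\notin wF$, take $T_1=\{x\}$. Otherwise we may assume $w(x)=0$. Then $\res x$ is transcendental over $\res F$ by (a), and we take $T_2=\{x\}$. In both cases $\langle F,a\rangle$ is algebraic over $F(x)$.
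\end{proof}

The next lemma is the reason for varying the uniformizers $\pi_m$. We regard $K$ as a subfield of $\res\Omega$.

\begin{lemma}\label{lem:kummer}
Let $\kappa\subseteq\res\Omega$ be a finitely generated field containing $\pi$. Let $\lambda_1,\dots,\lambda_r\in\kappa^\times$ be such that $\lambda_i/\lambda_j$ is not a root of unity for $i\neq j$. Then for infinitely many $m$, any elements $\rho_1,\dots,\rho_r\in\res\Omega$ with $\rho_j^{\ell_m}\in\lambda_j\pi_m^{\Z}$ are linearly independent over $\kappa$.
\end{lemma}
\begin{proof}
The group $\kappa^\times$ is free abelian modulo torsion. Indeed, $\kappa$ is the fraction field of a normal finitely generated ring. The unit group of this ring is finitely generated \cite[Chapter 2, \S7]{Lang}, and the quotient of $\kappa^\times$ by it embeds in the group of divisors.

In this free group, any two of the elements $\pi(1+p)^n$ are linearly independent. So one of them, say $\varpi$, is independent of each of the finitely many quotients $\lambda_i/\lambda_j$, $i\neq j$. Two independent elements of a free abelian group remain independent modulo all large primes.

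Take a large $m$ with $\pi_m=\varpi$, and put $\ell=\ell_m$. For $i\neq j$, the element $(\rho_i/\rho_j)^\ell$ is then not an $\ell$-th power in $\kappa$. Nor is it one in the field $\kappa'$ obtained by adjoining the $\ell$-th roots of unity, since $[\kappa':\kappa]<\ell$. The absolute Galois group of $\kappa'$ therefore acts on $\rho_1,\dots,\rho_r$ through pairwise distinct characters. This implies linear independence.
\end{proof}

Let $z_1,\dots,z_r\in D^\infty$ have the same scale, with valuation $w$, and fix $d\geq0$. We consider polynomials $P$ over $\Omega$ in variables $Y_{j,k}$, with $1\leq j\leq r$ and $0\leq k\leq d$. Let $w(P)$ be the least value of a coefficient of $P$. Put $s_m=(s_{k,m}(z_j))_{j,k}$ and $b_m=(b_{k,m})_{j,k}$, and define
\[
P^{[m]}(U)=P\Bigl(\bigl(s_{k,m}(z_j)+r_m(z_j)\,U_{j,k}\bigr)_{j,k}\Bigr).
\]
The constant term of $P^{[m]}$ is $P(s_m)$. We say that $P$ is \emph{settled at $m$} if this term is nonzero and has strictly smaller value than all other coefficients.

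The elements $\epsilon_j=r_{m+1}(z_j)/r_m(z_j)$ lie in $\mm_w$, and
\[
P^{[m+1]}(U)=P^{[m]}\bigl((b_{k,m}+\epsilon_jU_{j,k})_{j,k}\bigr).
\]
Hence, for $P\neq0$,
\begin{equation}\label{eq:settle}
w\bigl(P^{[m]}(b_m)\bigr)=w\bigl(P^{[m]}\bigr)\quad\Longrightarrow\quad P\text{ is settled at }m+1.
\end{equation}
In particular, if $P$ is settled at $m$, then it is settled at $m+1$, and $P(s_{m+1})\approx_wP(s_m)$.

\begin{proposition}\label{prop:key}
Let $F\subseteq E$ be a $w$-Abhyankar extension of full subfields, with $z_1,\dots,z_r\in E$. Suppose that $z_i\not\approx_wz_j$ for $i\neq j$, and that no $z_j$ is $\approx_w$ to an element of $F$. Then every nonzero $P\in E[Y]$ is settled at some $m$.
\end{proposition}
\begin{proof}
\emph{Step 1: roots of the $z_j$.} There is a finite subset $T$ of $T_1\cup T_2$ such that the $z_j$ and the coefficients of $P$ lie in a finite extension of $\tilde F(T)$. Let $H\subseteq\Omega$ be the henselization of that extension. By the description of Gauss extensions and the fundamental inequality \cite{EP}, the group $wH/w\tilde F$ and the field extension $\res H/\res\tilde F$ are finitely generated.

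We claim that each $z_j$ is an $\ell$-th power in $H$ for only finitely many primes $\ell$. If $w(z_j)\notin w\tilde F$, this holds because $wH/w\tilde F$ is finitely generated and torsion-free. Otherwise $z_j=cu$ with $c\in\tilde F$ and $w(u)=0$, and $\res u$ is transcendental over $\res\tilde F$ by Lemma \ref{lem:full}(a). The relative algebraic closure of $(\res\tilde F)(\res u)$ in $\res H$ has finite degree. If $z_j$ is an $\ell$-th power, then so is $\res u$, and this degree is at least $\ell$. The claim follows.

Put $H_m=H(r_i(z_j)\mid i<m,\ j\leq r)$. Since $H$ contains all roots of unity, $[H_m:H]$ is a product of primes $\ell_i$ with $i<m$. Moreover $\pi_m\in\tilde F$ is an $\ell_m$-th power in $H$. So for all large $m$, each $r_m(z_j)$ has degree $\ell_m$ over $H_m$. Being a radical, it has trace zero over $H_m$.

\emph{Step 2: reduction to a linear form.} Suppose that $P$ is never settled. Choose a nonzero $Q\in H[Y]$ of least total degree that is never settled. Then $Q$ is not constant, and all its nonzero partial derivatives are settled at some $m_0$. Put
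\[
c_{j,k}=\frac{\partial Q}{\partial Y_{j,k}}(s_{m_0})\in H_{m_0},\qquad
\beta_m=\min_{j,k}w\bigl(c_{j,k}\,r_m(z_j)\bigr)<\infty.
\]
Let $m\geq m_0$. The derivative $\partial Q^{[m]}/\partial U_{j,k}$ equals $r_m(z_j)\,(\partial Q/\partial Y_{j,k})^{[m]}$. It therefore differs from the constant $c_{j,k}r_m(z_j)$ by a polynomial of value greater than $\beta_m$. Since nonzero integers have value zero, we obtain
\[
Q^{[m]}(U)=Q(s_m)+\sum_{j,k}c_{j,k}\,r_m(z_j)\,U_{j,k}+Q_m(U),\qquad w(Q_m)>\beta_m,
\]
where $Q_m$ has no constant term. As $Q$ is not settled at $m$, we have $w(Q(s_m))\geq\beta_m$, so $w(Q^{[m]})=\beta_m$. As $Q$ is not settled at $m+1$ either, \eqref{eq:settle} gives
\[
w\bigl(Q(s_m)+L_m\bigr)>\beta_m,\qquad\text{where }L_m=\sum_{j,k}c_{j,k}\,b_{k,m}\,r_m(z_j).
\]
The field $H_m$ is henselian, so the mean of the conjugates of $Q(s_m)+L_m$ over $H_m$ also has value greater than $\beta_m$. For large $m$ this mean is $Q(s_m)$, by Step 1. Consequently
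\begin{equation}\label{eq:cancel}
w(L_m)>\beta_m\qquad\text{for all large }m.
\end{equation}

\emph{Step 3: there is no such cancellation.} For $c_{j,k}\neq0$ we have
\[
w(c_{j,k}r_m(z_j))=w(c_{j,k})+w(z_j)/\ell_m.
\]
The difference of two such expressions is constant or strictly monotone in $m$. So for large $m$, the set $I$ of pairs $(j,k)$ attaining the minimum $\beta_m$ does not depend on $m$, and both $w(c_{j,k})$ and $w(z_j)$ are constant on $I$. Fix $(j_0,k_0)\in I$. For each index $j$ occurring in $I$, put
\[
\lambda_j=\res\frac{z_j}{z_{j_0}},\qquad
\rho_{j,m}=\res\frac{r_m(z_j)}{r_m(z_{j_0})},\qquad
A_j(X)=\sum_{k:\,(j,k)\in I}\res\Bigl(\frac{c_{j,k}}{c_{j_0,k_0}}\Bigr)\binom Xk.
\]
The polynomials $A_j$ are nonzero, and $\rho_{j,m}^{\ell_m}\in\lambda_j\pi_m^\Z$. Dividing $L_m$ by $\pi^mc_{j_0,k_0}r_m(z_{j_0})$ and using \eqref{eq:cancel}, we find that
\begin{equation}\label{eq:relation}
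\sum_jA_j(1/\ell_m)\,\rho_{j,m}=0\qquad\text{for all large }m.
\end{equation}

If $\lambda_i/\lambda_j$ is a root of unity, then Hensel's lemma gives $z_i/z_j\approx_w\zeta$ for a root of unity $\zeta\in K^*$. Then $\zeta\in P_\nu$, so $\zeta=1$, and hence $i=j$. Thus Lemma \ref{lem:kummer} applies to the field generated by $\pi$, the $\lambda_j$ and the coefficients of the $A_j$. Since $A_j(1/\ell_m)\neq0$ for large $m$, it contradicts \eqref{eq:relation}.
\end{proof}

\subsection{Failure for general $P$-minimal structures}\label{sec:counter}

For $k\geq0$ and $n\geq1$, put
\[
G_{k,n}=\{(x,y)\in D\times K\mid\abs{y-g_k(x)}\leq\abs x^{-n}\},
\]
and let $\Lm_G$ be the ring language with these predicates. One back-and-forth argument will show both that $(K,\Lm_G)$ is $P$-minimal and that its theory does not notice a small constant added to $g$ on $D^\infty$.

\begin{definition}
A \emph{system} is a sequence $\mathbf f=(f_k)_{k\geq0}$ of functions $D^\infty\to K^*$ satisfying \eqref{eq:A} and \eqref{eq:B}, with $f_k$ in place of $g_k$, for all $x\in D^\infty$ and all infinitesimal $\epsilon$. The $\Lm_G$-structure $K^*_{\mathbf f}$ on $K^*$ is obtained by interpreting $G_{k,n}$ as above, using $g_k(x)$ for bounded $x$ and $f_k(x)$ for $x\in D^\infty$.
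\end{definition}

By transfer, $\mathbf g=(g_k)$ is a system, and $K^*_{\mathbf g}$ is a $(2^{\aleph_0})^+$-saturated elementary extension of $(K,\Lm_G)$.

Fix two systems $\mathbf f$ and $\mathbf f'$. Let $\phi\colon F\to F'$ be a field isomorphism over $K$ between full subfields. By Fact \ref{fact:pCF}(a), it is elementary for the ring language. So it respects $D$, the functions $r_m$ and comparisons of absolute values. We call $\phi$ \emph{compatible at} $x\in F\cap D^\infty$ if for all $k,n$ there is $y\in F$ with
\[
\abs{y-f_k(x)}\leq\abs x^{-n}\qquad\text{and}\qquad\abs{\phi(y)-f'_k(\phi(x))}\leq\abs{\phi(x)}^{-n}.
\]
This property passes to extensions of $\phi$. Let $\cI(\mathbf f,\mathbf f')$ be the set of all $\phi$ that are compatible at every point of $F\cap D^\infty$, where $F$ has cardinality $2^{\aleph_0}$ and $\Gamma_F\otimes\Q$ has finite dimension. It contains the identity of $K$.

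\begin{lemma}\label{lem:compatible}
Let $\phi\colon F\to F'$ be as above.
\begin{enumerate}
\item[(a)] If $\phi$ is compatible at $x$, and $w$ is the valuation of the scale of $x$, then $\phi$ is compatible at every $x'\in F$ with $x'\approx_wx$.
\item[(b)] If $\phi\in\cI(\mathbf f,\mathbf f')$, then $\phi$ is a partial isomorphism from $K^*_{\mathbf f}$ to $K^*_{\mathbf f'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Write $x'=x(1+\epsilon)$ with $\epsilon\in\mm_w$. Given $k$ and $n$, choose $J$ with $\abs\epsilon^J\abs x\leq\abs x^{-n}$. Let $y_j\in F$ witness compatibility at $x$ for the indices $k+j$ and $n$. By \eqref{eq:B} for both systems, $(1+\epsilon)^k\sum_{j<J}\binom{k+j}{k}y_j\epsilon^j$ is a witness at $x'$.

(b) Consider the condition $G_{k,n}(x,u)$ with $x,u\in F$. If $x\in D^\infty$ and $y$ is a witness, the condition is equivalent to $\abs{u-y}\leq\abs x^{-n}$, and similarly for the images under $\phi$. If $x\notin D(K^*)$, it fails on both sides. Finally, for $c\in K$, the part of $G_{k,n}(K)$ where $\abs x\leq\abs c$ is compact and open, hence a finite union of balls. The same balls define it in $K^*$, so the condition is also preserved for bounded $x$.
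\end{proof}

\begin{proposition}\label{prop:extend}
Let $\phi\colon F\to F'$ belong to $\cI(\mathbf f,\mathbf f')$. Let $a,a'\in K^*$ be such that $\phi\cup\{a\mapsto a'\}$ is elementary for the ring language. Then this map extends to an element of $\cI(\mathbf f,\mathbf f')$.
\end{proposition}
\begin{proof}
Elementary maps extend to relative algebraic closures. So we obtain an isomorphism $\phi_0$ from $E_0=\langle F,a\rangle$ onto $\langle F',a'\rangle$. The space $\Gamma_{E_0}\otimes\Q$ still has finite dimension, so only finitely many scales occur in $E_0$. Let $w_1,\dots,w_h$ be their valuations, in increasing order of scale. Note that a $w_t$-immediate extension is $w_s$-immediate for all $s\leq t$, and does not change the value group of $\ord$.

We define full subfields $E_0\subseteq E_1\subseteq\dots\subseteq E_h$. Given $E_{s-1}$, consider the $\approx_{w_s}$-classes of elements of $E_{s-1}\cap D^\infty$ of the $s$-th scale. Let $Z_s\subseteq E_{s-1}$ be a set of representatives of those classes that do not meet $F$. Let $y$ be the family $(f_k(z))_{z\in Z_s,\,k\geq0}$, and put $E_s=\langle E_{s-1},y\rangle$. We prove by induction on $s$ that:
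\begin{enumerate}
\item[(i)] $E_s$ is $w_s$-immediate over $E_{s-1}$,
\item[(ii)] for $t>s$, the members of $y$ are $w_t$-units whose residues are algebraically independent over the $w_t$-residue field of $E_{s-1}$,
\item[(iii)] $\phi_{s-1}$ extends to an isomorphism $\phi_s$ from $E_s$ onto a full subfield, sending each $f_k(z)$ to $f'_k(\phi_{s-1}(z))$.
\end{enumerate}

If $E_0$ is $w_s$-immediate over $F$, then $Z_1,\dots,Z_s$ are successively seen to be empty, and there is nothing to prove. Otherwise $E_0$ is $w_s$-Abhyankar over $F$, by Lemma \ref{lem:full}(c). By (ii) for the earlier stages, so is $E_{s-1}$.

Let $P$ be a nonzero polynomial over $E_{s-1}$ in variables corresponding to finitely many members of $y$. By Proposition \ref{prop:key}, it is settled at some $m$. Let $C\in E_{s-1}^\times$ be the constant term of $P^{[m]}$. By \eqref{eq:A}, we have $P(y)=P^{[m]}(u)$ for a tuple $u$ from $\cO_{K^*}$. Therefore
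\begin{equation}\label{eq:leading}
P(y)\approx_{w_s}C.
\end{equation}
Thus $y$ is algebraically independent over $E_{s-1}$, and $E_{s-1}(y)$ is $w_s$-immediate over $E_{s-1}$. Now (i) follows from Lemma \ref{lem:full}(b).

For (ii), let $t>s$. For $z\in Z_s$, the elements $r_m(z)$ are $w_t$-units. So $s_{k,m}(z)$ is $w_t$-integral, and by \eqref{eq:A} so is $f_k(z)$. Suppose that $w_t(P)=0$. The substitution defining $P^{[m]}$ is invertible over the valuation ring of $w_t$, so $w_t(P^{[m]})=0$. Since $C$ is the coefficient of largest absolute value, $w_t(C)=0$. Then $w_t(P(y))=0$ by \eqref{eq:leading}, which proves (ii).

For (iii), let $y'$ be the family of the elements $f'_k(\phi_{s-1}(z))$, and let $P'$ be the image of $P$ under $\phi_{s-1}$. Applying $\phi_{s-1}$ to $P^{[m]}$ shows that $P'$ is settled at $m$ with respect to the points $\phi_{s-1}(z)$, with constant term $\phi_{s-1}(C)$. By \eqref{eq:A} for $\mathbf f'$, the quotient $P'(y')/\phi_{s-1}(C)$ is infinitesimally close to $1$. Hence $y'$ is algebraically independent over the image of $\phi_{s-1}$, and for all $l$,
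\[
P(y)\in P_l\iff C\in P_l\iff\phi_{s-1}(C)\in P_l\iff P'(y')\in P_l.
\]
By Fact \ref{fact:pCF}(a), the map $\phi_{s-1}\cup\{y\mapsto y'\}$ is elementary for the ring language. It therefore extends to $E_s$, which proves (iii).

The field $E_h$ has cardinality $2^{\aleph_0}$, and by (i) it has the same value group as $E_0$. Let $x\in E_h\cap D^\infty$, say of the $s$-th scale. By (i), $E_h$ is $w_s$-immediate over $E_{s-1}$. So $x\approx_{w_s}z$ for some $z\in F\cup Z_s$. The map $\phi_h$ is compatible at $z$, by assumption if $z\in F$ and by (iii) if $z\in Z_s$. By Lemma \ref{lem:compatible}(a), it is compatible at $x$. Hence $\phi_h\in\cI(\mathbf f,\mathbf f')$.
\end{proof}

\begin{corollary}\label{cor:minimal}
The structure $(K,\Lm_G)$ is $P$-minimal, and $K^*_{\mathbf f}$ is an elementary extension of it for every system $\mathbf f$.
\end{corollary}
\begin{proof}
Given $\phi\in\cI(\mathbf f,\mathbf f')$ and $a\in K^*$, the saturation of the field $K^*$ provides an $a'$ as in Proposition \ref{prop:extend}. Also $\phi^{-1}\in\cI(\mathbf f',\mathbf f)$. By Lemma \ref{lem:compatible}(b), $\cI(\mathbf f,\mathbf f')$ is therefore a back-and-forth family, and its members are $\Lm_G$-elementary. Applying this to the identity of $K$, with $\mathbf f'=\mathbf g$, gives the second assertion.

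Let $X\subseteq K^*$ be definable in $K^*_{\mathbf g}$. By Proposition \ref{prop:extend}, the parameters of $X$ lie in the domain $F$ of some member of $\cI(\mathbf g,\mathbf g)$. The same witnesses show that the identity of $F$ belongs to $\cI(\mathbf g,\mathbf g)$. By the proposition again, two elements with the same type over $F$ in the ring language have the same $\Lm_G$-type over $F$. Since $K^*_{\mathbf g}$ is $(2^{\aleph_0})^+$-saturated, compactness shows that $X$ is semialgebraic.

Finally, let $\phi(t,b)$ be a formula with parameters in any model of the same theory. The type of $b$ is realized in $K^*_{\mathbf g}$. So it contains $(\exists z)(\forall t)[\phi(t,b)\leftrightarrow\psi(t,z)]$ for some ring formula $\psi$. This proves $P$-minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Write $G=G_{0,1}$, and put
\[
R=\bigl\{(a,x,y)\in D\times D\times K\bigm|\abs x\leq\abs a\text{ and }\abs{y-g(x)+g(a)}\leq\abs x^{-1}\bigr\}.
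\]
This set is defined by the $\Lm_G$-formula
\begin{equation}\label{eq:R}
\abs x\leq\abs a\ \wedge\ (\exists b)\,[\,G(a,b)\wedge G(x,y+b)\,].
\end{equation}
Hence $(K,+,\cdot,R)$ is $P$-minimal, by Corollary \ref{cor:minimal}.

We claim that $G$ is not definable in $(K,+,\cdot,R)$. Choose a nonzero infinitesimal $\eta\in K^*$, and put $f_0=g+\eta$ and $f_k=g_k$ for $k\geq1$. Then $\mathbf f$ is a system: \eqref{eq:A} holds because $\abs\eta\leq\abs{r_m(x)}$ on $D^\infty$, and $\eta$ cancels in \eqref{eq:B}.

Formula \eqref{eq:R} defines the same relation in $K^*_{\mathbf f}$ and in $K^*_{\mathbf g}$. Indeed, if $a$ and $x$ are both bounded, nothing has changed. If both are unbounded, $\eta$ cancels. If only $a$ is unbounded, then $\abs\eta\leq\abs x^{-1}$. On the other hand, the two interpretations of $G$ differ above every $x\in D^\infty$ with $\abs x^{-1}<\abs\eta$. By Corollary \ref{cor:minimal}, a definition of $G$ in terms of $R$ and parameters from $K$ would be valid in both structures. This is impossible, and the claim follows.

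For (a), take $a\in D^\infty$ and $b=g(a)$. In $K^*_{\mathbf g}$, the trace on $K^2$ of the set $\{(x,y)\mid R(a,x,y-b)\}$ is $G$. So the type of $(a,b)$ over $(K,+,\cdot,R)$ is not definable.

Now let $u$ be a single element of an elementary extension, and let $\phi(t,y)$ be a formula. By $P$-minimality and compactness, there is one ring formula $\psi(t,z)$ such that every instance of $\phi$ is equivalent to an instance of $\psi$. The set $S$ of tuples $c$ from $K$ satisfying $\psi(u,c)$ is semialgebraic, by Theorem \ref{thm:MS} for the pure field. For $y$ in $K$, the formula $\phi(u,y)$ holds if and only if $\phi(K,y)=\psi(K,c)$ for some $c\in S$. So the type of $u$ is definable.

For (b), let $\iota(x,y)=(1/x,y/x)$, and consider the definable family
\[
X_{a,b}=\{(0,0)\}\cup\bigl(\cO_K^2\cap\{\iota(x,y)\mid R(a,x,y-b)\}\bigr),\qquad a\in D,\ b\in K.
\]
Each set $\{(x,y)\mid R(a,x,y-b)\}$ is compact and open, so $X_{a,b}$ is compact and semialgebraic. Since $\abs{g(x)}\leq\abs x^{1/2}$, we have $\abs{\iota(x,y)}\leq\abs x^{-1/2}$ on $G$. Thus $X_{a,g(a)}$ is contained in $\iota(G)\cup\{(0,0)\}$, and the two sets agree outside the ball of radius $\abs a^{-1/2}$ around the origin. As $\abs a\to\infty$, the sets $X_{a,g(a)}$ therefore converge to the compact set $\iota(G)\cup\{(0,0)\}$. This set is not definable, because $\iota$ is injective and semialgebraic and $G$ is not definable.
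\end{proof}

\end{document}
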